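\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage{slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\keV}{\,{\rm keV}}
\newcommand{\kms}{\,{\rm km/s}}
\newcommand{\cmg}{\,{\rm cm}^2/{\rm g}}

\title{Predicting dark matter self-interactions from the WIMP miracle of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In scale invariant Higgs portal models of frozen-in dark matter, the relic abundance nearly fixes the dark matter mass, but the self-interaction cross section is an input. We show that the cross section becomes a prediction when the dark matter is a scalar charged under a hidden $U(1)$ with a light dark photon. One portal coupling both generates the dark matter mass $m$ and heats the hidden sector, so the hidden temperature is proportional to $m$. After the dark freeze-out, $m$ therefore cancels, up to a logarithm, from the coefficient $\Sigma=4\pi\alpha^2/m^3$ of the Rutherford cross section. For $7\MeV\lesssim m\lesssim20\MeV$ we find $\Sigma=(0.17\pm0.02)\,[1+0.45\ln(m/10\MeV)]\cmg\times(1000\kms)^4$, using no data on halos. Any cross section between $1$ and $100\cmg$ in dwarf galaxies then implies $0.02$--$0.08\cmg$ in massive clusters, close to the present sensitivity. The mediator decays within the hidden sector, which removes the early matter domination that affected the earlier light mediator versions of this scenario.}

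\begin{document}
\maketitle

\section{Introduction}

The mean density of dark matter (DM) is known to about one per cent~\cite{Planck}, and the inner structure of its halos has become a probe of its interactions~\cite{TulinYu}. Galactic rotation curves are well described by a self-interaction cross section $\sigma/m$ of a few ${\rm cm}^2/{\rm g}$ or more~\cite{KTY,Jia}, whereas clusters allow at most $0.13$--$0.35\cmg$~\cite{Andrade,Sagunski}. If DM self-interacts appreciably in galaxies, the cross section must therefore fall with velocity. A light mediator achieves this, but the size of the cross section is then usually fitted.

Hidden sectors with no mass scale of their own are attractive because they have few parameters. If such a sector couples feebly to the Higgs field, the same coupling generates the DM mass and produces the DM by freeze-in~\cite{McDonald,Hall}. The observed abundance then selects a mass of a few MeV, a result known as the FIMP miracle~\cite{McDonald,Kang}. Heikinheimo, Tenkanen and Tuominen~\cite{HTT} pointed out that observable self-interactions thermalize this sector, so that the abundance is set by a dark freeze-out~\cite{Carlson,Chu}. They showed that the abundance and an assumed value of $\sigma/m$ together essentially fix the couplings, and called this the WIMP miracle of the second kind. For a real scalar they found a mass of $2\MeV$.

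That result has two limitations. First, the cross section is an input, obtained by adjusting a hidden coupling. Second, it is independent of velocity in all the scenarios that Ref.~\cite{HTT} found viable, and the benchmark value $1\cmg$ is now excluded by clusters. The light mediator scenarios of Ref.~\cite{HTT} were found there to lead to matter domination after nucleosynthesis. Later work has extended scale invariant freeze-in to strongly coupled sectors~\cite{COFI}, to heavy vectors~\cite{Barman} and to the one-loop effective potential~\cite{Belyaev}, and has treated the thermal evolution of frozen-in sectors in more detail~\cite{Cervantes}. To our knowledge, none of it predicts a velocity dependent cross section.

In this work we remove both limitations. We let a gauge force govern both the dark freeze-out and the self-scattering, and show that scale invariance then fixes the high velocity cross section in terms of the relic abundance, the electroweak scale and the Planck mass. The ingredients are known separately. Scalar DM with a hidden $U(1)$, populated through the Higgs portal, was studied in Ref.~\cite{Chu}. Light mediators in a cold hidden sector were studied in Refs.~\cite{Feng,HV}, and mediators decaying to massless fermions in Refs.~\cite{Aarssen,Huo}. The closest model is that of Huo, Kaplinghat, Pan and Yu~\cite{Huo}, who fixed the gauge coupling from the abundance and fitted the masses to halo data at a chosen hidden temperature. In these works the hidden temperature and the DM mass are independent. What is new here is that scale invariance fixes their ratio, and that this ratio is the only combination on which the strength of the self-interaction depends, apart from a logarithm.

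Section~\ref{miracle} introduces the model and explains the cancellation. In Section~\ref{production} we compute the production of DM and obtain the main result, Eq.~\eqref{main}. Section~\ref{halos} gives the cross section in halos and the cosmological constraints, and Section~\ref{conclusions} concludes.

\section{The miracle with a long range force}
\label{miracle}

We take a hidden $U(1)$ with gauge field $A_\mu$ and coupling $g=\sqrt{4\pi\alpha}$. It acts on three fields of unit charge: the DM scalar $S$, a dark Higgs field $\phi$ and a Dirac fermion $\chi$. The Lagrangian is
\begin{align}
{\cal L}&={\cal L}_{\rm SM}-\tfrac14F_{\mu\nu}F^{\mu\nu}+|D_\mu S|^2+|D_\mu\phi|^2+i\bar\chi\slashed{D}\chi-V,\\
V&=\Phi^\dagger\Phi\left(\lambda_{\rm hs}|S|^2+\lambda_{{\rm h}\phi}|\phi|^2\right)+\lambda_{\rm s}|S|^4+\lambda_\phi|\phi|^4+\lambda_{{\rm s}\phi}|S|^2|\phi|^2 ,
\end{align}
where $\Phi$ is the Standard Model (SM) Higgs doublet. These are all the terms allowed by gauge invariance, classical scale invariance of the hidden sector, conservation of $S$ number and dark charge conjugation. The last symmetry forbids kinetic mixing, and the charges forbid Yukawa couplings, so $\chi$ is massless.

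We choose $\lambda_{\rm hs}>0$ and $\lambda_{{\rm h}\phi}=-r\lambda_{\rm hs}<0$. The Higgs expectation value $v=246.2\GeV$ then generates all hidden masses:\footnote{As in Ref.~\cite{HTT}, we do not explain the origin of $v$. We impose the absence of hidden mass terms at the electroweak scale. Imposing it higher up shifts $m^2$ by about $m_{\rm h}^2/(4\pi^2v^2)=0.7\%$ per $e$-fold of running.}
\be
m^2\equiv m_S^2=\tfrac12\lambda_{\rm hs}v^2,\qquad m_\phi^2=2r\,m^2,\qquad w\equiv\frac{m_A}{m}=g\sqrt{\frac{r}{\lambda_\phi}} .
\label{masses}
\ee
We assume a standard radiation era that starts well above the electroweak scale with an empty hidden sector, and we work in the region
\be
|\lambda_{{\rm s}\phi}|\ll g^2\ll\lambda_\phi\lesssim0.1,\qquad \lambda_{\rm s}\lesssim10^{-2},\qquad r\lesssim0.1,\qquad w\ll1 .
\label{region}
\ee
The first inequality says that $S$ annihilates through the gauge force. It is stable under radiative corrections, which generate $\lambda_{{\rm s}\phi}$ only at order $g^4/16\pi^2$. The small portal couplings are technically natural~\cite{Foot}.

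At relative velocities $v_{\rm r}\gg w$, dark photon exchange gives $\sigma/m\sim\Sigma/v_{\rm r}^4$ up to a Coulomb logarithm, where
\be
\Sigma\equiv\frac{4\pi\alpha^2}{m^3}.
\ee
The reason why $\Sigma$ is fixed can be seen in three steps. Let $\xi=T_{\rm D}/T$ be the ratio of hidden and SM temperatures. Higgs decays give $\xi^4\propto\lambda_{\rm hs}^2M_{\rm P}/m_{\rm h}$, and by Eq.~\eqref{masses} this means $\xi\propto m$. Next, a dark freeze-out gives the observed abundance if the annihilation cross section is about $\xi$ times that of an ordinary WIMP~\cite{Chu,HV}, so that $\alpha^2/m^2\propto\xi$. Dividing by $m$, we get
\be
\Sigma\propto\frac{\xi}{m}\propto\left(\frac{M_{\rm P}}{v^2m_{\rm h}^3}\right)^{1/4},
\ee
in which no hidden coupling remains. The next section determines the coefficient.

\section{Production of dark matter}
\label{production}

We follow the energy transfer from the SM, the thermalization of the hidden sector and the dark freeze-out in turn. We use $m_{\rm h}=125.2\GeV$, $M_{\rm P}=1.221\times10^{19}\GeV$ and $H=1.66\sqrt{g_*}\,T^2/M_{\rm P}$. The observed $\Omega_{\rm DM}h^2=0.120$ corresponds to a mass per unit SM entropy of $\mu\equiv\rho_{\rm DM}/s_{\rm SM}=0.437\,{\rm eV}$.

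\subsection{Energy transfer}

This step applies to any weakly coupled, scale invariant hidden sector. Write its portal as $\frac12\Phi^\dagger\Phi\,\lambda_{ij}s_is_j$ in terms of real scalars, and let $M^2=\lambda v^2/2$ be the induced mass matrix. When the hidden masses are far below $m_{\rm h}$, the Higgs width into the hidden sector is
\be
\Gamma_{\rm h}=\frac{v^2\,{\rm Tr}\,\lambda^2}{32\pi m_{\rm h}}=\frac{{\rm Tr}\,M^4}{8\pi v^2m_{\rm h}} .
\ee
A Higgs boson of energy $E$ decays at the rate $\Gamma_{\rm h}m_{\rm h}/E$ and deposits $E$. The hidden particles are ultrarelativistic, so whether or not they are thermalized,
\be
\dot\rho_{\rm D}+4H\rho_{\rm D}=m_{\rm h}\Gamma_{\rm h}n_{\rm h},\qquad
n_{\rm h}=\frac{m_{\rm h}^3}{2\pi^2}\sum_{k\ge1}\frac{K_2(kz)}{kz},\qquad z=\frac{m_{\rm h}}{T}.
\ee
For a constant number $g_{*{\rm h}}$ of SM degrees of freedom this becomes
\be
\frac{d}{dz}\frac{\rho_{\rm D}}{T^4}=\frac{\Gamma_{\rm h}M_{\rm P}}{1.66\sqrt{g_{*{\rm h}}}\,m_{\rm h}^2}\,\frac1{2\pi^2}\sum_{k\ge1}\frac{z^4K_2(kz)}{k}.
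\label{source}
\ee
The source peaks at $T\simeq30$--$40\GeV$, where $g_{*{\rm h}}\simeq90$~\cite{Borsanyi}. With $\int_0^\infty z^4K_2(z)\,dz=15\pi/2$ we obtain
\be
\frac{\rho_{\rm D}}{T^4}=\frac{15\,\zeta(6)}{32\pi^2}\,\frac{M_{\rm P}\,{\rm Tr}\,M^4}{1.66\sqrt{g_{*{\rm h}}}\,v^2m_{\rm h}^3}=3.15\times10^5\,\frac{{\rm Tr}\,M^4}{{\rm GeV}^4}.
\label{sumrule}
\ee
As a check, consider the real scalar of Ref.~\cite{HTT}, for which Eq.~\eqref{sumrule} gives $\xi=31.3\,m/{\rm GeV}$. Entropy conservation up to freeze-out at $x_{\rm f}=m/T_{\rm D}$ gives $\mu\simeq m\xi^3/(g_{*{\rm h}}x_{\rm f})$, or $m\simeq1.07\,x_{\rm f}^{1/4}\MeV$. For $x_{\rm f}\sim10$ this is the $2\MeV$ found there.

In our model ${\rm Tr}\,M^4=2m^4(1+r^2)\simeq2m^4$, and there are $g_{*{\rm D}}=2+2+2+7/2=9.5$ hidden degrees of freedom. Setting $\rho_{\rm D}=(\pi^2/30)g_{*{\rm D}}T_{\rm D}^4$ gives the initial temperature ratio
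\be
\xi_0=\frac{m}{T_0},\qquad
T_0=\left[\frac{8\pi^4g_{*{\rm D}}\,1.66\sqrt{g_{*{\rm h}}}}{225\,\zeta(6)}\,\frac{v^2m_{\rm h}^3}{M_{\rm P}}\right]^{1/4}=47.2\MeV .
\ee
Once the hidden sector has thermalized, the two entropies are separately conserved. At the dark freeze-out the light hidden fields have $g_{*{\rm L}}=7.5$, and the SM has $g_{*{\rm f}}=10.75$. Hence
\be
x\equiv\frac{m}{T_{\rm D}}=\frac{T_1}{T},\qquad
T_1=T_0\left(\frac{g_{*{\rm L}}\,g_{*{\rm h}}}{g_{*{\rm D}}\,g_{*{\rm f}}}\right)^{1/3}=88.6\MeV .
\label{clock}
\ee
Thus $x$ depends on the SM temperature alone, whatever the portal coupling. Freeze-out will occur at $x=6$--$11$, or $T=8$--$15\MeV$, which justifies the value of $g_{*{\rm f}}$. For later use we define
\begin{align}
H_1&=1.66\sqrt{g_{*{\rm f}}}\,T_1^2/M_{\rm P}=3.50\times10^{-21}\GeV,\nonumber\\
\rho_1&=\mu\,(2\pi^2/45)\,g_{*{\rm f}}T_1^3=(1.094\MeV)^4 .
\label{H1}
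\end{align}

\subsection{Dark freeze-out}

We assume for now that the hidden sector is in equilibrium at $x\sim1$, and check this in Section~\ref{thermalization}. The DM annihilates into $AA$, $\chi\bar\chi$ and $\phi\phi^*$, whose masses we neglect. With $\beta^2=1-4m^2/s$, the tree level cross sections of scalar electrodynamics are
\begin{align}
\sigma_{AA}&=\frac{4\pi\alpha^2}{s\beta}\left[2-\beta^2-\frac{1-\beta^4}{\beta}\,{\rm artanh}\,\beta\right],&
\sigma_{\chi\bar\chi}&=4\sigma_{\phi\phi^*}=\frac{4\pi\alpha^2\beta}{3s}.
\end{align}
Their sum is $4\pi\alpha^2F(\beta)/(s\beta)$, where
\be
F=1-\tfrac{11}{12}\beta^2+\tfrac45\beta^4+\dots,\qquad F(1)=\tfrac{17}{12}.
\ee
Since freeze-out occurs at moderate $x$, relativistic corrections matter. Put $\eta=\sqrt s/2m$ in the thermal average of Ref.~\cite{GG}. It becomes $\langle\sigma v_{\rm r}\rangle=(2\pi\alpha^2/m^2)f(x)$, with
\be
f(x)=\frac{4x}{K_2(x)^2}\int_1^\infty d\eta\,\eta\sqrt{\eta^2-1}\,K_1(2x\eta)\,F=\kappa^2\langle F\rangle,\qquad\kappa\equiv\frac{K_1(x)}{K_2(x)} .
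\ee
Here $\langle F\rangle$ is the average with weight $\eta\sqrt{\eta^2-1}\,K_1(2x\eta)$, whose integral is $K_1(x)^2/4x$. Expanding the Bessel functions through order $x^{-2}$ gives
\be
\kappa^2=1-\frac3x+\frac6{x^2},\qquad\langle\beta^2\rangle=\frac3{2x}-\frac9{4x^2},\qquad\langle\beta^4\rangle=\frac{15}{4x^2},
\ee
and so $f=1-35/(8x)+243/(16x^2)+{\cal O}(x^{-3})$. We need only the integral
\be
u(x)=\int_x^\infty\frac{f(x')}{x'^2}\,dx'\equiv\frac1{\bar x},\qquad
\bar x=x+\frac{35}{16}-\frac{71}{256\,x}+{\cal O}(x^{-2}).
\label{xbar}
\ee

The total density $n=n_S+n_{S^*}$ obeys $\dot n+3Hn=-\frac12\langle\sigma v_{\rm r}\rangle(n^2-n_{\rm eq}^2)$. In terms of $N=n/T_{\rm D}^3$, and using $H=H_1/x^2$, this is
\be
\frac{dN}{du}=\Lambda\,(N^2-N_{\rm eq}^2),\qquad\Lambda=\frac{\pi\alpha^2m}{H_1},\qquad N_{\rm eq}=\frac{x^2K_2(x)}{\pi^2}.
\label{boltzmann}
\ee
The late time DM density is $m^4N_\infty(T/T_1)^3$, so the observed abundance requires $N_\infty=\rho_1/m^4$. Defining $X\equiv\Lambda N_\infty$, we find
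\be
\Sigma=\frac{4H_1}{\rho_1}\,X=4\sqrt{\frac{45}{\pi g_{*{\rm f}}}}\;\frac{X}{\mu M_{\rm P}T_1}=9.76\times10^{-9}\,X\ {\rm GeV}^{-3}.
\label{relation}
\ee
All dependence on the hidden couplings now sits in $X$.

We compute $X$ by matched asymptotics, following the approach of Refs.~\cite{Bender,Morrison}. The substitution $N=-\psi'(u)/(\Lambda\psi)$ turns Eq.~\eqref{boltzmann} into
\be
\psi''=W^2\psi,\qquad W=\Lambda N_{\rm eq}.
\ee
Early equilibrium selects the solution that decays at large $u$. As $u\to0$, $W$ vanishes exponentially and $\psi\propto a-u$ for some constant $a$. Therefore $X=1/a$.

Expand about a point $u_{\rm f}=u(x_{\rm f})$, writing $W=W_{\rm f}\exp(t-\epsilon t^2/2+\dots)$ with $t=(u-u_{\rm f})/\ell$. From $d\ln N_{\rm eq}/dx=-\kappa$ and Eq.~\eqref{xbar} we have, at leading order,
\be
\ell=\frac1{\kappa\bar x_{\rm f}^2},\qquad\epsilon=\frac{2}{\kappa\bar x_{\rm f}} .
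\ee
For $\epsilon=0$ the decaying solution is $\psi_0=K_0(Z)$, with $Z=W_{\rm f}\ell\,e^t$. We fix $x_{\rm f}$ by
\be
W_{\rm f}\,\ell=2e^{-\gamma_{\rm E}},
\label{xf}
\ee
so that $\psi_0\to-t$ as $t\to-\infty$. At first order in $\epsilon$ the coefficient $Z^2$ in $d^2\psi/dt^2=Z^2\psi$ changes by $-\epsilon t^2Z^2$. Integrating the derivative of the Wronskian of $\psi$ and $\psi_0$ shows that the zero of the asymptote moves to
\be
t_a=\epsilon\int_0^\infty dZ\,Z\,K_0(Z)^2\ln^2\!\frac{Z}{2e^{-\gamma_{\rm E}}}=\epsilon .
\ee
The integral follows by differentiating $\int_0^\infty Z^{1+p}K_0^2\,dZ=2^{p-1}\Gamma(1+p/2)^4/\Gamma(2+p)$ at $p=0$. Thus $a=u_{\rm f}+\epsilon\ell$. Inserting $\Lambda=Xm^4/\rho_1$ in Eq.~\eqref{xf} gives the solution in parametric form,
\be
X=\bar x_{\rm f}\left[1-\frac{2}{\kappa^2\bar x_{\rm f}^2}+{\cal O}(\bar x_{\rm f}^{-3})\right],\qquad
\frac{m^4}{\rho_1}=\frac{2\pi^2e^{-\gamma_{\rm E}}\,\kappa\,\bar x_{\rm f}^2}{X\,x_{\rm f}^2K_2(x_{\rm f})} .
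\label{parametric}
\ee

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
$x_{\rm f}$ & 6 & 8 & 10 & 11\\\hline
$m$ [MeV] & 6.5 & 10.4 & 16.8 & 21.3\\
$X$ & 7.75 & 9.87 & 11.94 & 12.97
\end{tabular}
\caption{Solutions of Eq.~\eqref{parametric}, each of which gives the observed DM abundance.}
\label{tabX}
\end{table}

The values in Table~\ref{tabX} are reproduced to about one per cent by $X=9.7+4.4\ln(m/10\MeV)$. Substituting in Eq.~\eqref{relation}, we arrive at the main result,
\be
\boxed{\ \Sigma=0.167\left[1+0.45\ln\frac{m}{10\MeV}\right]\frac{{\rm cm}^2}{\rm g}\,(1000\kms)^4 .\ }
\label{main}
\ee
The corresponding gauge coupling is $g=1.04\times10^{-3}\,(m/10\MeV)^{3/4}(X/9.7)^{1/4}$.

\subsection{Thermalization and uncertainties}
\label{thermalization}

We now check that the gauge force alone establishes equilibrium before $x\sim1$. The precise time does not matter, because $\rho_{\rm D}$ redshifts as radiation in the meantime. In this subsection $T_{\rm D}$ denotes the temperature that the hidden sector would have in equilibrium, and $H\simeq H_1(T_{\rm D}/m)^2$ holds to about $20\%$.

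The slowest step is the conversion of the primary $S$ particles into the other species. Let $q=p/\Theta$, where $\Theta=T_{\rm D}/\xi_0$ is the redshifted production temperature. Higgs decays give a distribution proportional to
\be
q^{-2}\int_0^\infty dz\,z^2e^{-q-z^2/4q}\propto q^{-1/2}e^{-q}.
\ee
Hence $\langle p\rangle=5\Theta/2$, $\langle1/p\rangle=2/(3\Theta)$ and $n_{S^*}=\rho_{\rm D}/(5\Theta)=0.625\,\xi_0T_{\rm D}^3$. For a relativistic pair, $\sigma v_{\rm r}=17\pi\alpha^2/(6p_1p_2)$. The fraction of the energy converted per unit time is then
\be
\Gamma_E=\frac{17\pi\alpha^2}{6}\,n_{S^*}\frac{\langle1/p\rangle}{\langle p\rangle}=1.48\,\alpha^2\xi_0^3T_{\rm D},\qquad
\frac{\Gamma_E}{H}\simeq300\,\frac{X}{9.7}\left(\frac{m}{10\MeV}\right)^7\frac{m}{T_{\rm D}} .
\ee
For $m\ge7\MeV$ this ratio exceeds $20$ by the time $T_{\rm D}=m$. We take $7\MeV$ as the lower end of our range; lighter masses are not excluded, but need a non-equilibrium treatment.

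The massless daughters reach chemical equilibrium by collinear splitting. The standard parametric rate~\cite{KM} is $\alpha^2(n/p)^{1/2}\sim\alpha^2\xi_0T_{\rm D}$, which at $T_{\rm D}=m$ exceeds $H$ by a factor $\Lambda\xi_0/\pi\gtrsim600$. During freeze-out, Coulomb scattering on $\chi$ keeps the DM at the temperature $T_{\rm D}$ with a rate of order $\alpha^2T_{\rm D}^2/m=(\Lambda/\pi)H\gtrsim4000H$. These two rates are order of magnitude estimates. They enter only as inequalities, with wide margins.

Since $\Sigma\propto\rho_{\rm D}^{1/4}$, Eq.~\eqref{main} is insensitive to the details of freeze-in. We estimate the neglected effects as follows.
\begin{itemize}
\item Thermal shifts of $v$ and $m_{\rm h}$~\cite{Bringmann} are of relative order $T^2/T_{\rm c}^2$, with $T_{\rm c}\simeq160\GeV$. The source in Eq.~\eqref{source} has $\langle T^2\rangle=m_{\rm h}^2/5$, so they change $\rho_{\rm D}$ by roughly $12\%$ and $\Sigma$ by $3\%$. Scatterings of electroweak bosons change $\rho_{\rm D}$ at relative order $m_{\rm h}^2/(4\pi^2v^2)$.
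\item Varying $g_{*{\rm h}}$ by $\pm10$ changes $\Sigma\propto g_{*{\rm h}}^{-11/24}$ by $5\%$.
\item The hidden occupation numbers during production are at most a few per cent for $m\le20\MeV$. Inverse decays and Bose enhancement then affect $\Sigma$ by about $1\%$. We take $20\MeV$ as the upper end of our range.
\item If the radial mode of $\phi$ is non-relativistic at freeze-out, $g_{*{\rm L}}$ drops towards $6.5$ and $\Sigma$ rises by at most $5\%$. The DM itself carries less than $2\%$ of the hidden entropy at $x\ge6$.
\item Reactions with three or more incoming DM particles are of relative order $\lambda_{\rm s}^2n/(\alpha m^3)\lesssim4\%$ at freeze-out.
\end{itemize}
We therefore assign an uncertainty of about $10\%$ to Eq.~\eqref{main}.

\section{Self-interactions of dark matter}
\label{halos}

\subsection{Cross section in halos}

By Eq.~\eqref{masses}, the velocity at which the cross section turns over is
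\be
w=313\kms\,\sqrt{\frac r{\lambda_\phi}}\left(\frac{m}{10\MeV}\right)^{3/4}\left(\frac{X}{9.7}\right)^{1/4}.
\ee
The ratio $r/\lambda_\phi$ is free. If it is of order one, meaning that $\langle\phi\rangle\sim m$, the turnover lies between galactic and cluster velocities. Since $\alpha/w\sim3\times10^{-4}$, the Born approximation is accurate and there is no Sommerfeld enhancement.

Let $c=\sin^2(\theta/2)$, $y=v_{\rm r}^2/w^2$ and $D(c)=1/(1+yc)$. The amplitude is proportional to $D(c)$ for $SS^*$ scattering and to $D(c)+D(1-c)$ for $SS$ scattering. Averaging over the two kinds of pairs, with the factor $1/2$ for identical particles, gives
\be
\frac1m\frac{d\sigma}{dc}=\frac{\Sigma}{2w^4}\left\{D(c)^2+\tfrac12\left[D(c)+D(1-c)\right]^2\right\}.
\ee
We use the viscosity cross section $\sigma_V=\frac32\int\sin^2\theta\,d\sigma=6\int c(1-c)\,d\sigma$, which equals $\sigma$ for isotropic scattering. The required integrals are
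\begin{align}
\int_0^1dc\,c(1-c)D(c)^2&=\frac{(2+y)\ln(1+y)-2y}{y^3},\\
\int_0^1dc\,c(1-c)D(c)D(1-c)&=\frac1{y^2}\left[1-\frac{2(1+y)\ln(1+y)}{y(2+y)}\right],
\end{align}
and they give
\be
\frac{\sigma_V}{m}=\frac{6\,\Sigma}{v_{\rm r}^4}\,G(y),\qquad G(y)=\frac{y^2+3y+3}{y(y+2)}\ln(1+y)-\frac32 .
\label{sigmaV}
\ee
At low velocity $\sigma_V/m\to3\Sigma/(2w^4)$. At high velocity $G\to\ln y-3/2$, so the mediator mass enters only through the logarithm.

The quartic $\lambda_{\rm s}$ interferes with opposite signs in $SS$ and $SS^*$ scattering, and the interference cancels in $\sigma_V$. What remains is $3\lambda_{\rm s}^2/(16\pi m^3)=13\,\lambda_{\rm s}^2\,(10\MeV/m)^3\cmg$, which is below $0.004\cmg$ in our range and which we drop.

Halo analyses quote constant cross sections. Yang and Yu~\cite{YY} found that the constant cross section reproducing the evolution of a halo is $\sigma_{\rm eff}=\langle\sigma_Vv_{\rm r}^5\rangle/\langle v_{\rm r}^5\rangle$. For a Maxwell distribution with mean relative speed $\bar v$, Eq.~\eqref{sigmaV} gives
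\be
\frac{\sigma_{\rm eff}}{m}=\frac{16\,\Sigma}{\pi^2\bar v^4}\,\bar G(Y),\qquad
\bar G(Y)=\int_0^\infty dt\,t\,e^{-t}G(Yt),\qquad Y=\frac{\pi\bar v^2}{4w^2}.
\label{sigmaeff}
\ee
The trapezoidal rule in $\ln t$ with step $\ln2$ gives $\bar G=0.53$, $0.90$, $1.37$, $1.91$ and $2.52$ at $Y=2$, $4$, $8$, $16$ and $32$. For larger $Y$, $\bar G\simeq\ln Y-\gamma_{\rm E}-\frac12+(\ln Y+1-\gamma_{\rm E})/Y$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc}
$w$ [km/s] & $\bar v\to0$ & $1150\kms$ & $1458\kms$ & $1900\kms$\\\hline
200 & 157 & 0.36 & 0.17 & 0.068\\
300 & 31 & 0.26 & 0.12 & 0.052\\
400 & 9.8 & 0.19 & 0.094 & 0.042\\
600 & 1.9 & 0.11 & 0.059 & 0.028\\\hline
inferred value & & $0.5\pm0.2$ & $0.082^{+0.027}_{-0.021}$ & $0.19\pm0.09$\\
95\% limit & & $<1.1$ & $<0.13$ & $<0.35$
\end{tabular}
\caption{The predicted $\sigma_{\rm eff}/m$ in ${\rm cm}^2/{\rm g}$ for $m=10\MeV$. The last two rows show the results for groups ($1150\kms$) and clusters ($1900\kms$) of Ref.~\cite{Sagunski}, and for clusters ($1458\kms$) of Ref.~\cite{Andrade}.}
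\label{tabsigma}
\end{table}

The results are shown in Table~\ref{tabsigma}. An eighty-fold change of the cross section in dwarfs changes it in clusters by less than a factor of three. For $w\gtrsim300\kms$ all three limits are satisfied, and the prediction is within about two standard deviations of each inferred value. Over the whole range $7\MeV\le m\le20\MeV$, a low velocity cross section between $1$ and $100\cmg$ implies
\be
\frac{\sigma_{\rm eff}}m=\begin{cases}0.04\text{--}0.19\cmg,&\bar v=1458\kms,\\[2pt]0.02\text{--}0.08\cmg,&\bar v=1900\kms.\end{cases}
\label{range}
\ee

This comparison is not a fit. The inferred values depend on halo modelling, and weighting with $v_{\rm r}$ in place of $v_{\rm r}^5$, as is sometimes done, raises the entries at group and cluster velocities several times. An independent comparison is provided by the fit of Ref.~\cite{Huo} to galaxies and clusters. For Dirac DM with $g\simeq0.02\,(m/{\rm GeV})^{1/2}\xi^{1/4}$ and $\xi=0.48$, it allows $m=9$--$240\MeV$. This translates into $\Sigma\simeq(0.04$--$1.2)\cmg\times(1000\kms)^4$, and Eq.~\eqref{main} lies near the geometric middle of that interval.

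\subsection{Dark radiation and kinetic decoupling}

The radial mode of $\phi$ decays to $AA$ with width $\lambda_\phi m_\phi/16\pi$, and $A$ decays to $\chi\bar\chi$ with width $\alpha m_A/3$. Both widths are far above $H$, so these particles disappear as soon as they become non-relativistic. No massive mediator survives to dominate the energy density, and late DM annihilations produce only dark radiation. Entropy conservation, with $3.5$ hidden and $3.93$ SM degrees of freedom at late times, gives
\be
\xi=\frac{m}{96\MeV},\qquad\Delta N_{\rm eff}=2\left(\frac{11}4\right)^{4/3}\xi^4=9\times10^{-4}\left(\frac m{10\MeV}\right)^4 ,
\ee
well below current limits~\cite{Planck}.

Scattering on $\chi$ damps small scale DM perturbations~\cite{Aarssen}. For $T_{\rm D}\ll m_A$, a fermion of momentum $k$ transfers momentum $Q$ with
\be
\frac{d\sigma}{dQ^2}=\frac{4\pi\alpha^2}{m_A^4}\left(1-\frac{Q^2}{4k^2}\right),\qquad
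\int_0^{4k^2}dQ^2\,Q^2\frac{d\sigma}{dQ^2}=\frac{32\pi\alpha^2k^4}{3m_A^4}.
\ee
Summing over the four fermion states with Fermi distribution $f_\chi$, the DM momentum relaxation rate is~\cite{GHK}
\be
\gamma=\frac4{6mT_{\rm D}}\int\frac{d^3k}{(2\pi)^3}\,f_\chi(1-f_\chi)\,\frac{32\pi\alpha^2k^4}{3m_A^4}=\frac{496\pi^5}{189}\,\frac{\alpha^2T_{\rm D}^6}{m\,m_A^4}.
\ee
Setting $\gamma=H$ with $g_*=3.38$ gives the SM temperature at kinetic decoupling,
\be
T_{\rm kd}=1.3\keV\left(\frac{10\MeV}m\right)\left(\frac w{300\kms}\right)\left(\frac{9.7}X\right)^{1/4}.
\ee
This agrees to $4\%$ with Eq.~(2) of Ref.~\cite{Huo}, where the Lyman-$\alpha$ limit of $5.3\keV$ on warm DM is found to correspond to $T_{\rm kd}\gtrsim1\keV$. We thus require $m\lesssim13\MeV\times(w/300\kms)$. That bound was calibrated for a warmer hidden sector than ours. We expect it to be conservative here, since the inertia of the DM lowers the sound speed of a colder dark fluid.

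An example that passes all these tests is
\be
\lambda_{\rm hs}=3.3\times10^{-9},\qquad g=1.04\times10^{-3},\qquad\lambda_\phi=0.01,\qquad r=0.02 .
\ee
It has $m=10\MeV$, $m_\phi=2\MeV$, $m_A=15\keV$ and $T_{\rm kd}=2\keV$. Its cross section is $6.5\cmg$ in dwarfs and $0.085\cmg$ at $\bar v=1458\kms$. The invisible Higgs branching ratio is $3\times10^{-14}$, and the mixing of $\phi$ with the Higgs boson is below $10^{-14}$.

\section{Conclusions and outlook}
\label{conclusions}

We have shown that a scale invariant hidden sector can predict the strength of DM self-interactions. When one portal coupling supplies both the DM mass and the heat of the hidden sector, the ratio $T_{\rm D}/m$ is a fixed function of the SM temperature. If a gauge force then controls the dark freeze-out, the relic abundance determines $\Sigma=4\pi\alpha^2/m^3$ as in Eq.~\eqref{main}. The value, built from $\Omega_{\rm DM}$, $v$, $m_{\rm h}$ and $M_{\rm P}$, falls in the range that halo observations probe. Compared with Ref.~\cite{HTT}, the cross section has changed from an input to an output, and it has the velocity dependence needed to reconcile galaxies with clusters.

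The price is a larger hidden sector, in which the DM mass is not pinned to one value and the turnover velocity $w$ is a free parameter. Both affect the cluster cross section only logarithmically. The prediction also rests on the first inequality in Eq.~\eqref{region}. A sizeable $\lambda_{{\rm s}\phi}$ adds $\lambda_{{\rm s}\phi}^2/(32\pi m^2)$ to $\sigma v_{\rm r}$ and divides $\Sigma$ by about $1+\lambda_{{\rm s}\phi}^2/4g^4$, so that Eq.~\eqref{main} becomes an upper limit.

Scale invariance is essential. If the portal supplied only a fraction $\zeta$ of $m^2$, Eq.~\eqref{sumrule} would give $\Sigma\propto\zeta^{1/2}$ up to the logarithm, and $\Sigma$ would be arbitrary. Within this model, a measurement of the high velocity cross section therefore measures how much of the DM mass comes from the Higgs field.

By Eq.~\eqref{range}, improving the cluster limit of Ref.~\cite{Andrade} by a little more than a factor of three would test the whole region we have studied in which the cross section in dwarfs exceeds $1\cmg$. The predicted $T_{\rm kd}$ of one to a few keV also places the cutoff of the matter power spectrum close to present bounds. A joint likelihood analysis of halos and of the power spectrum, using Eq.~\eqref{sigmaV} directly, is the natural next step.

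\end{document}
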